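\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{remark}
\newtheorem{obs}[teo]{Remark}

\DeclareMathOperator{\dist}{dist}
\newcommand{\Suno}{\mathbb{S}^1}
\newcommand{\Stres}{\mathbb{S}^3}
\newcommand{\Tdos}{\mathbb{T}^2}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\renewcommand{\epsilon}{\varepsilon}

\title{An Expansive Flow of the Three-Sphere from the Cat Map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Artigue's theorem that the three-sphere carries a smooth transitive flow, expansive in the sense of Komuro, with hyperbolic equilibria and dense periodic orbits. The flow comes from one surgery on the suspension of a linear map of the torus. It has two equilibria, which is the least possible number.
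\end{abstract}

\maketitle

\section*{Introduction}

The topology of a manifold restricts the expansive systems that it can carry. For flows, expansiveness was defined by Bowen and Walters \cite{BW}. In \cite{Pa} Paternain proved that a closed three-manifold with such a flow has a fundamental group of exponential growth, which rules out $\Stres$.

The definition of \cite{BW} does not allow an equilibrium to be accumulated by regular orbits. A weaker one, satisfied by the Lorenz attractor, was given by Komuro \cite{K}. Let $\phi$ be a flow on a compact metric space. We say that two points $p,q$ are $\delta$-\emph{related} by an increasing homeomorphism $h\colon\R\to\R$ with $h(0)=0$ if
\[
\dist(\phi_s(p),\phi_{h(s)}(q))<\delta\quad\hbox{for all } s\in\R.
\]
The flow is $k^*$-\emph{expansive} if for every $\epsilon>0$ there is $\delta>0$ such that, whenever $p,q$ are $\delta$-related by $h$,
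\begin{equation}\label{komuro}
\phi_{h(s_0)}(q)=\phi_{s_0+s}(p)\quad\hbox{for some } s_0\in\R \hbox{ and } |s|<\epsilon.
\end{equation}
Equivalent formulations, in terms of orbit segments of small diameter, can be found in \cite{Ar}, where the case of surfaces is studied. The property holds for singular-hyperbolic attractors in dimension three \cite{APPV} and, by the recent work \cite{PYYZ}, for multi-singular hyperbolic sets.

In \cite{Ar3} Artigue showed that Paternain's obstruction disappears with Komuro's definition: \emph{there is a smooth $k^*$-expansive flow on $\Stres$ that is transitive, has a dense set of periodic orbits, and has only hyperbolic singularities.} He compactifies the geodesic flow of a hyperbolic sphere with three cone points, and obtains six singularities. His proof uses hyperbolic trigonometry, the classification of circle bundles, nonuniformly hyperbolic billiards and the ergodicity of geodesic flows.

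Here we prove this theorem starting from a linear model. Two classical facts are quoted: the cat map is transitive, and stabilizing an open book does not change its manifold. In Section \ref{secSpace} we define a manifold $M$ by surgery on a knot $K$ in the suspension of the cat map. In Section \ref{secTop} we identify $M$ with $\Stres$. In Section \ref{secFlow} we slow down the suspension flow near $K$ and extend it to $M$. In Section \ref{secDyn} we deduce expansiveness from a formula for the slope of a chord of a hyperbola. The full statement is Corollary \ref{corMain}.

Several ingredients have earlier sources. The device of Section \ref{secFlow}, which is to multiply the field by the distance to a knot and to exchange the two angles around it, is a flat version of the one in \cite{Ar3}. It resembles Fried's surgery on periodic orbits \cite{Fr}. The relation between the cat map and the figure-eight knot in $\Stres$ is classical, and was used to study flows in \cite{BiW}. Curves like $K$, parallel to a periodic orbit and transverse to the flow, appear in Goodman's surgery \cite{Go}, and our comparison of slopes is akin to the steadiness condition of Tsang \cite{Ts}. The surgeries of \cite{Fr,Go,Ts} give flows without equilibria.

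\section{The ambient manifold}
\label{secSpace}

In this section we define the suspension $N$, the knot $K\subset N$ and the manifold $M$.

\subsection{A knot in the suspension}

Let $A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. Take linear coordinates $z=(x,y)$ on $\R^2$ in which $A(x,y)=(\lambda x,\lambda^{-1}y)$ with $\lambda>1$, and put $A^t(x,y)=(\lambda^tx,\lambda^{-t}y)$ for $t\in\R$. The symbols $\Z^2$, $\Q^2$ and $\Tdos=\R^2/\Z^2$ always refer to the standard coordinates. Since $\Q^2$ is countable, we can rescale $x$ so that $xy\neq1$ on $\Q^2$. Then the branch of hyperbola
\[
H=\{(\lambda^t,\lambda^{-t}):t\in\R\}
\]
is disjoint from $\Q^2$.

Let $N$ be the quotient of $\R^3=\R^2\times\R$ by the group generated by the maps $(z,t)\mapsto(Az,t+1)$ and $(z,t)\mapsto(z+n,t)$, $n\in\Z^2$. We call $t$ the \emph{height}. The vertical field $X=\partial_t$ and the metric
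\begin{equation}\label{metric}
\lambda^{-2t}dx^2+\lambda^{2t}dy^2+dt^2
\end{equation}
descend to $N$. The resulting distance, in $\R^3$ or in $N$, is denoted by $d$.

For $e\in\R^2$ the curve $t\mapsto(A^te,t)$ projects to a simple closed curve $\gamma_e\subset N$. Our knot is $K=\gamma_{(1,1)}$. The components of its preimage $\widetilde K\subset\R^3$ are the curves
\begin{equation}\label{lifts}
t\mapsto\bigl(n+(\lambda^t,\lambda^{-t}),\,t\bigr),\qquad n\in\Z^2.
\end{equation}

\subsection{The surgery}

The formula
\[
(x,y,t)=(\lambda^{v+\alpha},\lambda^{v-\alpha},\alpha+u)
\]
defines coordinates $(\alpha,u,v)$ on $\{x,y>0\}$, in which $(z,t)\mapsto(Az,t+1)$ becomes $\alpha\mapsto\alpha+1$. This gives a local diffeomorphism $\R/\Z\times\R^2\to N$ that maps the circle $u=v=0$ bijectively onto $K$. Write $u+iv=re^{i\beta}$. For a small $\tau>0$ we obtain coordinates on a tubular neighborhood $\{r<2\tau\}$ of $K$. In them $X=\partial_u$, and the circle on which $(u,v)$ is constant is
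\begin{equation}\label{meridian}
\gamma_e\quad\hbox{with}\quad e=(\lambda^{v-u},\lambda^{v+u}).
\end{equation}

Let $M^*=N\setminus K$. We define $M$ by gluing to $M^*$ the solid torus
\[
\{(w,\beta)\in\C\times\R/2\pi\Z:|w|<2\tau\}
\]
by means of $(\alpha,r,\beta)\mapsto(re^{2\pi i\alpha},\beta)$ for $0<r<2\tau$. Thus $M$ is the closed smooth manifold given by Dehn surgery on $K$, and the circles (\ref{meridian}) with $(u,v)\neq0$ are the meridians of the new solid torus. Its core $\Gamma=\{w=0\}$ is the complement of $M^*$ in $M$. We write $V_\sigma=\{|w|<\sigma\}\subset M$, and we let $\dist$ be a Riemannian distance on $M$.

\section{The topology of the ambient manifold}
\label{secTop}

We recall a standard description of the sphere. Let $T\colon\Tdos\to\Tdos$ be a product of two Dehn twists, of any signs and supported away from $0$, along curves that cross once. In the mapping torus
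\[
N_T=\Tdos\times[0,1]/(z,0)\sim(Tz,1),
\]
replace a tubular neighborhood of $\{0\}\times\Suno$ by a solid torus with meridian $\{c\}\times\Suno$, where $c\neq0$ is close to $0$. \emph{The result is diffeomorphic to $\Stres$.} Indeed, it is the open book obtained by stabilizing twice the open book of $\Stres$ whose page is a disc, and stabilization preserves the manifold \cite[Corollary 2.21]{Et}.

\begin{teo}\label{teoSphere}
The manifold $M$ is diffeomorphic to $\Stres$.
\end{teo}

\begin{proof}
Let $c$ be a small eigenvector of $A$ for $\lambda$, with positive standard coordinates. By (\ref{meridian}), $\gamma_{(1,1)+c}$ is a meridian of the new solid torus. The diffeomorphism $(z,t)\mapsto(z-A^t(1,1),t)$ of $N$ sends $K$ to $\gamma_0$ and this meridian to $\gamma_c$. So $M$ is given by surgery on $\gamma_0$ with meridian $\gamma_c$.

Next we deform $A$ into a product of twists. Take a smooth nondecreasing $g\colon\R\to\R$ that vanishes near $0$ and satisfies $g(\xi+1)=g(\xi)+1$. Take a smooth $\chi\colon[0,1]\to[0,1]$ equal to $0$ near $0$ and to $1$ near $1$, and put $g_t(\xi)=(1-\chi(t))g(\xi)+\chi(t)\xi$. In standard coordinates define diffeomorphisms of $\Tdos$ by
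\[
P_t(z_1,z_2)=(z_1+g_t(z_2),z_2),\quad Q_t(z_1,z_2)=(z_1,z_2+g_t(z_1)),\quad f_t=P_t\circ Q_t.
\]
Then $f_1=A$, and $T=f_0$ is a product of two twists as above. Near $0$ the map $f_t$ is linear, with matrix $\left(\begin{smallmatrix}1+\chi(t)^2&\chi(t)\\ \chi(t)&1\end{smallmatrix}\right)$.

The map $(z,t)\mapsto(f_t(T^{-1}z),t)$ is a diffeomorphism $N_T\to N$. It sends $\{0\}\times\Suno$ to $\gamma_0$, and $\{c\}\times\Suno$ to the closed curve $t\mapsto(f_t(c),t)$. Both $f_t(c)$ and $A^tc=\lambda^tc$ go from $c$ to $Ac$ through small vectors with positive standard coordinates, so the linear homotopy between them avoids $0$. Hence this closed curve is homotopic to $\gamma_c$ in a tubular neighborhood of $\gamma_0$ with $\gamma_0$ removed. The two surgeries therefore give the same manifold.
\end{proof}

\section{The vector field}
\label{secFlow}

Fix a smooth function $\rho\colon M^*\to(0,\infty)$ that equals $r$ where $r\leq\tau$.

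\begin{teo}\label{teoField}
The field $\rho X$ extends to a smooth vector field $Z$ on $M$ tangent to $\Gamma$. It has exactly two singularities, and they are hyperbolic.
\end{teo}

\begin{proof}
On $V_\tau\setminus\Gamma$ we have $\rho X=r\partial_u=r\cos\beta\,\partial_r-\sin\beta\,\partial_\beta$. In the coordinates $(w,\beta)$ this reads
\[
\dot w=w\cos\beta,\qquad\dot\beta=-\sin\beta,
\]
which is smooth on $V_\tau$ and tangent to $\Gamma$. The zeros are $(0,0)$ and $(0,\pi)$, with eigenvalues $1,1,-1$ and $-1,-1,1$ respectively.
\end{proof}

Let $\phi$ be the flow of $Z$. On the invariant set $M^*$ it has the same oriented orbits as $X|_{M^*}$. This has two consequences.

\begin{obs}\label{obsLift}
The orbits of $\phi$ in $M^*$ lift to the components of the sets $(\{z\}\times\R)\setminus\widetilde K$, traversed upwards.
\end{obs}

\begin{obs}\label{obsTube}
Let $\sigma\leq\tau$. Along an orbit segment in $\overline{V_\sigma}\setminus\Gamma$, the coordinates $\alpha$ and $v$ are constant and $u$ increases. Every point of $V_\sigma\setminus\Gamma$ reaches $\partial V_\sigma$, in the future if $u\geq0$ and in the past if $u\leq0$.
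\end{obs}

\section{Expansiveness and transitivity}
\label{secDyn}

Two points near $\Gamma$ can be close in $M$ and far apart in $N$. We first show that this does not happen to orbits that stay close for all time.

\begin{lemma}\label{lemClose}
For every $\eta>0$ there is $\delta>0$ with the following property. If $p\in M^*$ and $p,q$ are $\delta$-related by $h$, then $q\in M^*$ and $d(\phi_s(p),\phi_{h(s)}(q))<\eta$ for all $s\in\R$.
\end{lemma}

\begin{proof}
Take $\sigma\in(0,\tau/2)$ such that every disc $\{\alpha=\mathrm{const},\ r\leq2\sigma\}\subset N$ has $d$-diameter less than $\eta/3$. By compactness there is $\delta>0$ such that $\dist(p',q')<\delta$ implies:
\begin{enumerate}
\item[(a)] if $p'\in\overline{V_\sigma}$ then $q'\in V_{2\sigma}$;
\item[(b)] if $p'\notin V_\sigma$ then $q'\in M^*$ and $d(p',q')<\eta/3$.
\end{enumerate}
By Remark \ref{obsTube} the orbit of $p$ is not contained in $V_\sigma$, so (b) gives $q\in M^*$. It also gives the inequality when $\phi_s(p)\notin V_\sigma$.

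If $\phi_s(p)\in V_\sigma$, follow the orbit forwards or backwards until it first reaches $\partial V_\sigma$, at time $s'$. By (a), both $\phi_\cdot(p)$ and $\phi_{h(\cdot)}(q)$ lie in $V_{2\sigma}$ between the times $s$ and $s'$. Hence each of them stays in a single one of the discs above. Applying (b) at time $s'$ we get $d(\phi_s(p),\phi_{h(s)}(q))<\eta/3+\eta/3+\eta/3$.
\end{proof}

\begin{teo}\label{teoExp}
The flow $\phi$ is $k^*$-expansive.
\end{teo}

\begin{proof}
Given $\epsilon>0$, choose $\eta\in(0,1)$ such that:
\begin{enumerate}
\item[(i)] $\eta$ is less than the injectivity radius of $N$;
\item[(ii)] distinct components of $\widetilde K$ are more than $\eta$ apart;
\item[(iii)] if $p'\in M\setminus V_\tau$, then each point reached from $p'$ by the flow of $X$ at a time in $(-\eta,\eta)$ equals $\phi_s(p')$ for some $|s|<\epsilon$.
\end{enumerate}
Condition (ii) is possible because $K$ is compact and embedded. Condition (iii) is possible because $\rho$ has a positive minimum on $M\setminus V_{\tau/2}$. Take $\delta$ from Lemma \ref{lemClose}, smaller than the distance between the two singularities. Assume also that, for each of the two regular points $p'=(0,\pm\pi/2)$ of $\Gamma$, the points of $\Gamma$ within $\delta$ of $p'$ belong to $\phi_{(-\epsilon,\epsilon)}(p')$.

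Let $p,q$ be $\delta$-related by $h$. Then $q,p$ are $\delta$-related by $h^{-1}$, so by the lemma both points are in $\Gamma$ or both are in $M^*$. Suppose that they are in $\Gamma$. If both are singular then $p=q$. Otherwise one of the two orbits passes through $\beta=\pm\pi/2$, and (\ref{komuro}) holds at that moment.

Now suppose that $p,q\in M^*$. By the lemma and (i), the paths $\phi_s(p)$ and $\phi_{h(s)}(q)$ have lifts $\tilde p(s)$ and $\tilde q(s)$ to $\R^3$ with $d(\tilde p(s),\tilde q(s))<\eta$ for all $s$. In particular their heights differ by less than $\eta$. By Remark \ref{obsLift} they run upwards through intervals $\{z\}\times(a,b)$ and $\{z'\}\times(a',b')$, whose finite ends lie on $\widetilde K$. Write $z=(x,y)$ and $z'=(x',y')$.

We claim that $z=z'$. If not, the ratio $m=|x-x'|/|y-y'|\in[0,\infty]$ is well defined. We compute it by letting $s\to+\infty$. The heights $b,b'$ are both finite or both infinite.
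\begin{itemize}
\item If they are finite, then $(z,b)$ and $(z',b')$ are at distance at most $\eta$. By (ii) they lie on the same curve (\ref{lifts}), so
\[
m=\frac{|\lambda^b-\lambda^{b'}|}{|\lambda^{-b}-\lambda^{-b'}|}=\lambda^{b+b'}.
\]
\item If they are infinite, let $t$ be the height of $\tilde p(s)$. A path of length less than $1$ from $\tilde p(s)$ to $\tilde q(s)$ stays above height $t-1$, so (\ref{metric}) gives $\lambda^{t-1}|y-y'|<1$. As $t\to+\infty$ we get $y=y'$, and again $m=\infty=\lambda^{b+b'}$.
\end{itemize}
Letting $s\to-\infty$ we find in the same way that $m=\lambda^{a+a'}$; here the infinite case gives $x=x'$ and $m=0$. This contradicts $a+a'<b+b'$, and the claim follows.

By Remark \ref{obsTube} there is $s_0$ with $\phi_{s_0}(p)\notin V_\tau$. The points $\tilde p(s_0)$ and $\tilde q(s_0)$ lie on one vertical line, and their heights differ by less than $\eta$. So (iii) gives (\ref{komuro}).
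\end{proof}

\begin{cor}\label{corMain}
There is a $C^\infty$ vector field on $\Stres$ with exactly two singularities, both hyperbolic, whose flow is $k^*$-expansive, has a dense orbit and has a dense set of periodic orbits.
\end{cor}

\begin{proof}
By Theorems \ref{teoSphere}, \ref{teoField} and \ref{teoExp}, it remains to prove the last two properties for $\phi$. If $z\notin\Z^2+H$, the line $\{z\}\times\R$ misses $\widetilde K$, so its projection to $N$ is an orbit of $\phi$.

Every $z\in\Q^2$ satisfies this condition, by the choice of $H$, and is periodic for $A$ on $\Tdos$. The corresponding orbits of $\phi$ are periodic, and their union is dense in $N$.

The map $A$ is transitive on $\Tdos$ \cite[\S1.8]{KH}, so its points with dense orbit form a residual set. Since $\Z^2+H$ is meagre, one of these points also satisfies the condition. Its orbit under $\phi$ is dense in $N$.

Finally, a subset of $M^*$ that is dense in $N$ is dense in $M^*$, and hence in $M$.
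\end{proof}

We close with two comments on the example.

\begin{obs}
No $k^*$-expansive flow on $\Stres$ with only hyperbolic singularities has fewer than two of them. Their number is even by the Poincar\'e--Hopf theorem. If there were none, the flow would be expansive in the sense of Bowen and Walters \cite{Oka}, contrary to \cite{Pa}.
\end{obs}

\begin{obs}
The circle $\Gamma$ consists of the two singularities and two orbits joining them. It is the binding of the open book of Section \ref{secTop}. The twists $P_0$ and $Q_0$ have opposite signs, so $\Gamma$ is the figure-eight knot.
\end{obs}

\end{document}
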